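\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\ur}{\mathrm{nr}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ram}{ram}

\begin{document}

\title[Brauer groups of wildly ramified conic bundles]{A formula for the unramified Brauer group of wildly ramified conic bundles}
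\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the unramified Brauer group of every generically smooth conic bundle over a surface or a threefold in characteristic $2$. No assumption is made on the ramification or on the singularities. The formula involves the connected components of a finite graph. Over a surface, the edges are the nodes of the ramification curve at which a Newton polygon contains the origin. The formula also holds for Severi--Brauer bundles of period $p$ over a perfect field of characteristic $p$, and over a base of any dimension on which the ramification divisor has simple normal crossings.
\end{abstract}

\maketitle

\section{Introduction}

The unramified Brauer group is the invariant by which Artin and Mumford \cite{AM72} showed that certain conic bundle threefolds are not stably rational. In characteristic different from $2$ it is computed by a formula of Colliot-Th\'el\`ene \cite[Thm.~3.13]{Pi18}; see \cite{ABBP20} for a class of fourfolds and \cite{Li26} for nonclosed ground fields. In characteristic $2$, the literature offers sufficient conditions. Auel, Bigazzi, B\"ohning and Graf von Bothmer \cite[Thm.~5.1]{ABBB21} prove that the group is nonzero for a tame conic bundle with reduced discriminant, provided one can exhibit a second conic bundle that has part of its residues and has prescribed fibres over certain points. Ambrosi and Ancona \cite{AA25} use crystalline torsion to prove that certain smooth conic bundles with disconnected discriminant are not stably rational.

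Here we compute the group itself. Let $X\to B$ be a conic bundle with smooth generic fibre over a smooth projective surface, over an algebraically closed field $k$ of characteristic $2$, and suppose that its Brauer class $\alpha$ is ramified. Blow up $B$ until the ramification curve $\Delta$ of $\alpha$ has simple normal crossings. At each node of $\Delta$, a power series expansion of the equation of the conic gives a Newton polygon. Delete from $\Delta$ the nodes whose polygon does not contain the origin, and let $c$ be the number of connected components of what remains. We prove that there is an exact sequence
\[
0\to \Br(B)\to \Br_\ur(k(X))\to(\Z/2)^{c-1}\to H^3(B,\Gm),
\]
whose last map is zero if $b_1(B)=0$. So $\Br_\ur(k(X))\simeq(\Z/2)^{c-1}$ when $B$ is rational. The ramification may be wild, the discriminant nonreduced and $X$ singular, and no second conic bundle is needed.

This is a special case of Theorem~\ref{tMain}, which treats Severi--Brauer bundles of period $p$ over perfect fields of characteristic $p$, with a base of any dimension. It assumes only that $\Delta$ has simple normal crossings. One can always arrange this if $\dim B\le 3$. For $\dim B\ge4$ it is an instance of embedded resolution, and it remains a hypothesis.

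Section~\ref{sBackground} fixes notation and recalls how Brauer classes are represented by differential forms.

In Section~\ref{sArcs} we characterize the classes on the base that become unramified on $X$. Wild classes have no residues, so we first restrict them to a generic arc, where every class is tame.

Section~\ref{sLocal} contains the main computation. We give a normal form for Brauer classes along a normal crossing divisor, from which the ramification at all monomial valuations can be read off.

In Section~\ref{sFormula} we prove the formula. We also show that the second conic bundle in \cite[Thm.~5.1]{ABBB21} can be replaced by a local condition on the residues when $b_1(B)=0$.

In Section~\ref{sExamples} we show that the group is exactly $\Z/2$ for the main example of \cite{ABBB21}, compute it for an infinite family of wildly ramified threefolds, and exhibit a fourfold for which the answer is decided in codimension $3$ on the base.

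\section{Background on Brauer groups and differential forms}\label{sBackground}

Throughout, $k$ is a perfect field of characteristic $p>0$, varieties are integral, and $\N=\{0,1,\dots\}$. Cohomology is \'etale unless marked otherwise. We write $\wp(a)=a^p-a$.

\subsection{Unramified classes}
A discrete valuation $v$ of a finitely generated field $F/k$ is \emph{divisorial} if it is trivial on $k$ and its residue field has transcendence degree one less than $F$. By Abhyankar's inequality, its restriction to an intermediate field is divisorial or trivial. A class in $\Br(F)$ is \emph{unramified} at $v$ if it lies in the Brauer group of the valuation ring. This can be tested on the completion \cite[Lemma~3.14]{ABBB21}. The classes unramified at all divisorial valuations form $\Br_\ur(F)$. This is the Brauer group of a smooth projective model whenever one exists \cite[Thm.~3.2]{ABBB21}.

We use purity in the following form \cite[Thm.~6.1]{Ces19}. If $T$ is a regular noetherian scheme and $Z\subset T$ is closed of codimension at least $2$, then
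\begin{equation}\label{fPurity}
H^i_Z(T,\Gm)=0\quad\text{for } i\le 3 .
\end{equation}
If $T$ is integral, $\Br(T)$ consists of the classes over the function field that are unramified at all points of codimension $1$.

\begin{definition}\label{dBundle}
Let $B$ be a smooth projective variety over $k$ and $K=k(B)$. A \emph{Severi--Brauer bundle of period $p$} is a dominant morphism of varieties $X\to B$ whose generic fibre is a Severi--Brauer variety with class $\alpha\in\Br(K)$ of order $p$. Its \emph{ramification divisor} $\Delta=\bigcup_{i\in I}\Delta_i$ is the union of the prime divisors along which $\alpha$ is ramified. We put $U=B\setminus\Delta$.
\end{definition}

For $p=2$ this includes every conic bundle with smooth generic fibre and no rational section, and $\Delta$ is then contained in the discriminant.

\subsection{Differential forms}
Let $T$ be a regular noetherian $\F_p$-scheme with finite Frobenius. Let $Z^1$ be the sheaf of closed $1$-forms and $C$ the Cartier operator. There are exact sequences of \'etale sheaves
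\begin{equation}\label{fCartier}
0\to\Gm\xrightarrow{p}\Gm\xrightarrow{\dlog}\nu\to0,\qquad
0\to\nu\to Z^1\xrightarrow{1-C}\Omega^1\to0;
\end{equation}
see \cite[0.2]{Ill79} and \cite[\S2]{Shi07}. If $T=\Spec R$, then $H^2(T,\nu)=0$, so $\Br(R)$ is $p$-divisible. If also $\mathrm{Pic}(R)=0$, we get a functorial isomorphism
\[
\Omega^1_R/(1-C)Z^1_R\simeq\Br(R)[p],\qquad \omega\mapsto[\omega].
\]
Thus $[\omega]=[C\omega]$ for closed $\omega$, and exact forms have trivial class. With a suitable choice of sign, $[a\dlog b]$ is the class $[a,b)$ of the cyclic algebra. For $p=2$ this is the class of the conic $ax^2+by^2+xz+z^2=0$ \cite[Prop.~3.11]{ABBB21}.

Let $L$ be a field with $[L:L^p]<\infty$. A class in $\Br(L((\pi)))$ is \emph{tame} if an unramified extension splits it. Classes of order prime to $p$ are tame, and all classes are tame if $L$ is perfect. A tame class has a residue in $H^1(L,\Q/\Z)$, which vanishes exactly when the class is unramified. Residues are compatible with extensions in which $\pi$ remains a uniformizer. See \cite[\S1.4]{CTS21} and \cite[\S3]{ABBB21}.

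We expand a form over $L((\pi))$ as
\begin{equation}\label{fExpansion}
\omega=\sum_{j\ge -q}\pi^j\omega_j,\qquad \omega_j\in\Omega^1_L\oplus L\dlog\pi .
\end{equation}
Suppose that $q=0$, and let $a$ be the coefficient of $\dlog\pi$ in $\omega_0$. Then $\omega-a\dlog\pi$ is regular, so $[\omega]$ is tame with residue $a\in L/\wp(L)$.

\section{Brauer groups and generic arcs}\label{sArcs}

\begin{theorem}\label{tValuative}
Let $X\to B$ be a Severi--Brauer bundle of period $p$. Let $G\subset\Br(K)$ be the group of classes $\beta$ such that, for each divisorial valuation $v$ of $K$, some class $\beta-n_v\alpha$ with $n_v\in\F_p$ is unramified at $v$. Then pull-back induces an isomorphism
\[
G/\langle\alpha\rangle\simeq\Br_\ur(k(X)).
\]
\end{theorem}

That the elements of $G$ become unramified is the idea of Colliot-Th\'el\`ene and Ojanguren \cite{CTO89}, which is also used in \cite{ABBB21}. The converse requires two lemmas. The extension in the first is a variant of Borger's generic residual perfection \cite{Bor04}, and the $2$-form in it is Kato's refined Swan conductor \cite{Ka89}. Over local fields, wild Brauer classes are detected in a related way, by evaluation at points, in \cite{BN23} and \cite{KM26}.

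\begin{lemma}\label{lArc}
Let $[L:L^p]<\infty$. There are a perfect field $L'\supset L$ and a homomorphism $\varphi\colon L[[\pi]]\to L'[[\pi]]$, fixing $\pi$ and inducing the inclusion of residue fields, with the following properties.
\begin{enumerate}
\item[(a)] If $q>0$ and $d(\pi^{-q}\omega_{-q})\ne0$ in \eqref{fExpansion}, then $\varphi^*[\omega]$ is ramified and $[\omega]$ is not tame.
\item[(b)] A class $\delta\in\Br(L((\pi)))$ is unramified if and only if $\varphi^*\delta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $p$-basis $t_1,\dots,t_s$ of $L$, with dual derivations $\partial_l$. Take indeterminates $u_{l,j}$ for $j\ge1$, and give $u_{l,j}$ degree $j$. Consider the ring of series in $L[u][[\pi]]$ whose coefficient of $\pi^j$ is homogeneous of degree $j$ for all $j$. Since $L$ is formally \'etale over $\F_p[t]$, the identity of $L$ lifts to a homomorphism $\varphi$ from $L$ to this ring with $\varphi(t_l)=t_l+\sum_ju_{l,j}\pi^j$. For $c\in L$ we have
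\[
\varphi(c)\equiv c+\sum_{l,j}(\partial_lc)\,u_{l,j}\pi^j
\]
modulo products of two or more indeterminates. Extend $\varphi$ continuously by $\varphi(\pi)=\pi$, and let $L'$ be the perfect closure of $L(u)$. The map
\begin{equation}\label{fInj}
H^1(L,\Q/\Z)\to H^1(L(u),\Q/\Z)=H^1(L',\Q/\Z)
\end{equation}
is injective.

(a) Write $\varphi^*\omega=h\dlog\pi$. Every form over $L'((\pi))$ is closed, and a power of $C$ kills the terms of negative order. So the residue of $\varphi^*[\omega]$ is the constant coefficient $Q$ of $h$. This is a polynomial in $L[u]$ of degree at most $q$. Write $\omega_{-q}=f\dlog\pi+\theta$ with $\theta=\sum g_l\,dt_l$. The part $Q_q$ of $Q$ of degree $q$ is the coefficient of $\pi^q$ in
\[
\varphi(f)+\sum_l\varphi(g_l)\sum_j j\,u_{l,j}\pi^j .
\]
We claim that $Q_q$ is not a $p$-th power. By hypothesis,
\[
(df+q\theta)\wedge\dlog\pi+d\theta\neq0 .
\]
The coefficient of $u_{l,q}$ in $Q_q$ is $\partial_lf+qg_l$, so the claim holds if $df+q\theta\ne0$. Otherwise $d\theta\neq0$ and $q\,d\theta=0$. Then $p\mid q$ and $df=0$, so $\varphi(f)$ is a $p$-th power. For $l\ne l'$ the coefficient of $u_{l,1}u_{l',q-1}$ in $Q_q$ is now $\partial_{l'}g_l-\partial_lg_{l'}$. One of these coefficients is nonzero, which proves the claim.

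If $Q=\wp(H)$ with $H\in L(u)$, then $H$ is a polynomial and $Q_q$ is the $p$-th power of its part of highest degree. This is impossible, so $\varphi^*[\omega]$ is ramified. The same argument shows that $[\omega-a\dlog\pi]$ is ramified for every $a\in L$. Hence $[\omega]$ is not tame.

(b) Suppose that $\delta$ is ramified and $\varphi^*\delta$ is not. Passing to a multiple, we may assume that $\delta$ has prime order modulo $\Br(L[[\pi]])$. By \eqref{fInj} it is not tame, so this order is $p$. Since $\Br(L[[\pi]])$ is $p$-divisible, we may assume that $\delta=[\omega]$. Choose $\omega$ with $q\geq 0$ minimal. Then $q>0$. The leading term is not closed, since otherwise we could lower $q$ by replacing that term by its image under $C$. This contradicts (a).
\end{proof}

The second lemma allows us to work without a smooth projective model of $X$.

\begin{lemma}\label{lNeron}
Let $V$ be a smooth $k$-variety and $\beta\in\Br(V)\cap\Br_\ur(k(V))$. For every field extension $k'/k$ and every $x\in V(k'((\pi)))$, the class $x^*\beta$ is unramified.
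\end{lemma}

\begin{proof}
We may assume that $V$ is affine. Put $O=k'[\pi]_{(\pi)}$. Scaling the coordinates by a power of $\pi$ gives an $O$-model of $V_{k'(\pi)}$ on which $x$ is a $k'[[\pi]]$-point. By N\'eron's smoothening process \cite[3.1, Thm.~3, and 3.6, Prop.~4]{BLR90}, there is a smooth $O$-model $\mathscr V$ with the same property.

This model descends to a smooth model $\mathscr V_0$ over $k_0[\pi]_{(\pi)}$, for some subfield $k_0\subset k'$ finitely generated over $k$. The points of codimension $1$ of $\mathscr V_0$ define divisorial valuations over $k$. Their restrictions to $k(V)$ are divisorial or trivial, so $\beta$ is unramified at them. By purity, $\beta$ extends to $\mathscr V_0$, hence to $\mathscr V$. Therefore $x^*\beta\in\Br(k'[[\pi]])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tValuative}]
By purity, $\Br_\ur(k(X))\subset\Br(X_K)$. The map $\Br(K)\to\Br(X_K)$ is surjective with kernel $\langle\alpha\rangle$ \cite[\S7.1]{CTS21}. So we must show that $\beta\in\Br(K)$ becomes unramified over $k(X)$ exactly when $\beta\in G$.

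Let $\beta\in G$. A divisorial valuation of $k(X)$ restricts to a trivial or divisorial valuation $v$ of $K$. In the first case $\beta$ is clearly unramified at it. In the second case the same is true because $\beta$ and $\beta-n_v\alpha$ have the same pull-back.

Conversely, suppose that $\beta$ becomes unramified, and let $v$ be a divisorial valuation of $K$. Write its completion as $L((\pi))$ and take $\varphi$ as in Lemma~\ref{lArc}. Since $k$ is perfect, it is mapped into $L'$. Let $\chi_\alpha,\chi_\beta\in H^1(L',\Q/\Z)$ be the residues of $\varphi^*\alpha$ and $\varphi^*\beta$. Let $L''/L'$ be the cyclic extension defined by $\chi_\alpha$. Over $L''((\pi))$ the class $\alpha$ comes from $\Br(L'')[p]$, which is zero because $L''$ is perfect. Thus $X_K$ has a point over $L''((\pi))$.

Apply Lemma~\ref{lNeron} to this point, taking for $V$ the preimage of a sufficiently small open subset of $B$. It shows that $\chi_\beta$ vanishes over $L''$. Hence $\chi_\beta=n_v\chi_\alpha$ for some $n_v$. By Lemma~\ref{lArc}(b), $\beta-n_v\alpha$ is unramified at $v$.
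\end{proof}

\section{Wild ramification along a normal crossing divisor}\label{sLocal}

In this section $\kappa$ is a field with $[\kappa:\kappa^p]<\infty$, and
\[
A=\kappa[[x_1,\dots,x_r]],\qquad R=A[1/x_1\cdots x_r],\qquad M=\Z^r\setminus\N^r .
\]
A \emph{weight} is a primitive vector $w\in\N^r$. The standard basis vectors are written $e_i$. A weight defines the monomial valuation
\[
v_w\Bigl(\sum c_mx^m\Bigr)=\min\{w\cdot m: c_m\neq0\}
\]
on the fraction field of $A$. We write $\iota_w$ for contraction with the $\kappa$-linear derivation $\sum w_ix_i\,\partial/\partial x_i$.

\subsection{A normal form}
Every form in $\Omega^1_R$ is a series $\sum x^m\omega_m$, with exponents bounded below and coefficients in $W=\Omega^1_\kappa\oplus\bigoplus_i\kappa\dlog x_i$. The operators $d$ and $C$ act term by term. Cartan's formula reads
\begin{equation}\label{fCartan}
(w\cdot m)\,x^m\omega_m=\iota_w\,d(x^m\omega_m)+d(x^m\iota_w\omega_m).
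\end{equation}
In particular, a closed term with $m\notin p\Z^r$ is exact.

Choose additive complements $\kappa=\kappa^p\oplus\kappa'$ and $\Omega^1_\kappa=Z^1_\kappa\oplus\Omega'$. Then $W'=\Omega'\oplus\bigoplus_i\kappa'\dlog x_i$ is a complement to the closed forms in $W$. If $\kappa$ is perfect, then $W'=0$.

\begin{definition}\label{dReduced}
A form is \emph{reduced} if it has the shape
\[
\omega=\sum_{i=1}^ra_i\dlog x_i+\sum_{m\in M}x^m\omega_m ,
\]
where $a_i\in\kappa$, and $\omega_m\in W'$ whenever $m\in p\Z^r$. Put $\Theta_m=d(x^m\omega_m)$. We say that $\Theta_m$ \emph{has a pole at} the weight $w$ if
\[
w\cdot m<0\ \text{ and }\ \Theta_m\neq0,\qquad\text{or}\qquad w\cdot m=0\ \text{ and }\ \iota_w\Theta_m\ne0 .
\]
\end{definition}

\begin{theorem}\label{tNormalForm}
Let $\delta\in\Br(R)$ with $p\delta\in\Br(A)$.
\begin{enumerate}
\item[(a)] There is a reduced form $\omega$ with $\delta-[\omega]\in\Br(A)$.
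\item[(b)] The class $\delta$ is tame at $v_w$ if and only if $\Theta_m=0$ whenever $w\cdot m<0$. It is unramified at $v_w$ if and only if no $\Theta_m$ has a pole at $w$ and $\sum w_ia_i\in\wp(\kappa)$.
\item[(c)] The forms $\Theta_m(\delta)=\Theta_m$ and the classes $a_i(\delta)\in\kappa/\wp(\kappa)$ of the $a_i$ do not depend on $\omega$, and they are additive in $\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $\Br(A)$ is $p$-divisible, we may assume that $\delta=[\omega]$ for some form $\omega$. Modulo $\Omega^1_A$, the part of $\omega$ with exponents in $\N^r$ is $\sum f_i\dlog x_i$ with $f_i\in A$. By Hensel's lemma $f_i-f_i(0)\in\wp(A)$, so we may replace $f_i$ by $f_i(0)$.

Each remaining exponent has a negative coordinate, and these coordinates are bounded below. So the powers of $p$ that divide these exponents are bounded. Consider the exponents exactly divisible by $p^e$, where $e\geq1$. Write each corresponding $\omega_m$ as the sum of a closed form and an element of $W'$, and replace the series of closed terms by its image under $C$. The new exponents lie in $M$ and are exactly divisible by $p^{e-1}$. Descending induction on $e$ produces a reduced form.

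(b) The sum of the terms $x^m\omega_m$ with $\Theta_m=0$ is exact, and we discard it. Let $R_w\subset R$ be the ring of series supported on $w\cdot m=0$. It is a Laurent polynomial ring over a localization of $\kappa[[x_i:w_i=0]]$, so it is normal. Let $L$ be its fraction field, and let $\pi$ be a Laurent monomial with $v_w(\pi)=1$. The completion at $v_w$ is $L((\pi))$. A $\kappa$-basis of $W$ is a basis of $\Omega^1_{L((\pi))}$, and the expansion \eqref{fExpansion} groups the terms of $\omega$ by the value of $w\cdot m$.

If some $\Theta_m$ with $w\cdot m<0$ is nonzero, Lemma~\ref{lArc}(a) shows that $\delta$ is not tame. Otherwise $\delta$ is tame, with residue
\[
f=\sum_iw_ia_i+\sum_{m\in M,\ w\cdot m=0}x^m\iota_w\omega_m\ \in R_w .
\]
For $m\in M\cap p\Z^r$ we have $\iota_w\omega_m\in\kappa'$. So no nonzero summand $x^m\iota_w\omega_m$ is a $p$-th power. By \eqref{fCartan}, such a summand therefore vanishes exactly when $\iota_w\Theta_m=0$. Hence the stated conditions imply that $\delta$ is unramified.

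Conversely, suppose that $f=\wp(g)$ with $g\in L$. By normality, $g=\sum g_mx^m$ lies in $R_w$. If $g\notin A$, there is an $m\in M$ with $g_m\neq0$ and $g_{pm}=0$, because the exponents are bounded below. The coefficient of $x^{pm}$ in $f$ is then $g_m^p$, a nonzero element of $\kappa^p\cap\kappa'$. This is impossible, so $g\in A$. Thus the second sum in $f$ vanishes and $\sum w_ia_i=\wp(g_0)$.

(c) The reduced forms are a group. If $\omega$ is reduced and $[\omega]\in\Br(A)$, then (b) for $w=e_1,\dots,e_r$ shows that all $\Theta_m$ vanish and all $a_i$ lie in $\wp(\kappa)$.
\end{proof}

\subsection{Linked branches}
Fix a class $\alpha\in\Br(R)[p]$.

\begin{definition}\label{dLinked}
The \emph{terms} of $\alpha$ are the nonzero $\Theta_m(\alpha)$, called \emph{polar}, and the nonzero $a_i(\alpha)$, called \emph{constant}. Terms with different indices are regarded as different. To each term we attach a set of weights:
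\[
\ram(\Theta_m)=\{w:\Theta_m\text{ has a pole at }w\},\qquad \ram(a_i)=\{w:p\nmid w_i\}.
\]
Two indices $i,j\in\{1,\dots,r\}$ are \emph{linked} if there are terms $\tau,\tau'$, possibly equal, with
\[
e_i\in\ram(\tau),\qquad e_j\in\ram(\tau'),\qquad \ram(\tau)\cap\ram(\tau')\neq\emptyset .
\]
A class $\beta\in\Br(R)$ has \emph{profile} $n\in\F_p^r$ if $\beta-n_i\alpha$ is unramified at $v_{e_i}$ for each $i$.
\end{definition}

Each set $\ram(\tau)$ contains some $e_i$.

\begin{proposition}\label{pLocal}
Call $n\in\F_p^r$ admissible if $n_i=n_j$ whenever $i$ and $j$ are linked.
\begin{enumerate}
\item[(a)] If $n$ is admissible, there is a class of profile $n$.
\item[(b)] Let $\beta$ have profile $n$. Then $n$ is admissible if and only if, for every weight $w$, some class $\beta-n_w\alpha$ with $n_w\in\F_p$ is unramified at $v_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a term $\tau$, put $n(\tau)=n_i$ for any $i$ with $e_i\in\ram(\tau)$. This is well defined because $n$ is admissible. In a reduced form for $\alpha$, multiply the summand belonging to each $\tau$ by $n(\tau)$. The class of the resulting form has profile $n$ by Theorem~\ref{tNormalForm}(b).

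(b) By purity $p\beta\in\Br(A)$, so Theorem~\ref{tNormalForm} applies to $\beta$. It gives $a_i(\beta)=n_ia_i(\alpha)$, and $\Theta_m(\beta)=n_i\Theta_m(\alpha)$ whenever $m_i<0$. So the invariant of $\beta$ corresponding to a term $\tau$ of $\alpha$ is $n(\tau)\tau$ for a unique $n(\tau)\in\F_p$, and all other invariants of $\beta$ vanish. The same theorem now shows:
\begin{equation}\label{fLabel}
\begin{gathered}
\text{if $\tau$ is polar, $w\in\ram(\tau)$, and $\beta-\varepsilon\alpha$ is unramified at $v_w$,}\\
\text{then $\varepsilon=n(\tau)$.}
\end{gathered}
\end{equation}
In particular $e_i\in\ram(\tau)$ implies $n(\tau)=n_i$, and this is also true for constant terms. Hence $n$ is admissible exactly when $n(\tau)=n(\tau')$ for all terms such that $\ram(\tau)$ meets $\ram(\tau')$.

Suppose that this holds. Given $w$, let $n_w$ be the common value of $n(\tau)$ on the terms with $w\in\ram(\tau)$, or $0$ if there are none. For these terms the corresponding invariants of $\beta-n_w\alpha$ vanish. So this class is unramified at $v_w$.

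Conversely, suppose that all $n_w$ exist, and that $\ram(\tau)$ meets $\ram(\tau')$ with $\tau\neq\tau'$. There are three cases.
\begin{enumerate}
\item[(i)] Both terms are polar. Then $n(\tau)=n(\tau')$ by \eqref{fLabel}.
\item[(ii)] We have $\tau=a_i$ and $\tau'=\Theta_m$. Choose $j$ with $m_j<0$. If $j=i$, then $n(\tau')=n_i=n(\tau)$. Otherwise take $w=e_i+pNe_j$ with $N$ so large that $w\cdot m<0$. Then $n_w=n(\tau')$ by \eqref{fLabel}. The condition on the constant terms of $\beta-n_w\alpha$ reads $(n_i-n_w)a_i=0$, so $n_w=n(\tau)$ as well.
\item[(iii)] We have $\tau=a_i$ and $\tau'=a_j$. For $w=e_i+be_j$ with $0<b<p$, we get
\[
(n_i-n_w)a_i+b(n_j-n_w)a_j=0\quad\text{in }\kappa/\wp(\kappa).
\]
If $a_i$ and $a_j$ are linearly independent over $\F_p$, then $n_i=n_w=n_j$. Otherwise choose $b$ with $a_i+ba_j=0$. The equation becomes $(n_i-n_j)a_i=0$.\qedhere
\end{enumerate}
\end{proof}

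The proposition characterizes admissibility in terms of $\alpha$ and the valuations $v_w$ alone. So the equivalence relation generated by linking does not depend on the coefficient field, the equations $x_i$ of the branches, or the complement $W'$.

\subsection{Newton polygons}
Let $r=2$ and let $\kappa$ be algebraically closed. Write $\alpha=[f\dlog x_1+g\dlog x_2]$ with $f=\sum f_mx^m$ and $g=\sum g_mx^m$. There are no constant terms, and $W'=0$. The proof of Theorem~\ref{tNormalForm}(a) gives $\Theta_m=c_mx^m\dlog x_1\wedge\dlog x_2$ for $m\in M\setminus p\Z^2$, where
\begin{equation}\label{fCoeff}
c_m=\sum_{e\ge0}\bigl(m_1\,g_{p^em}-m_2\,f_{p^em}\bigr)^{1/p^e}.
\end{equation}
This is a finite sum. All other $\Theta_m$ are zero.

\begin{definition}\label{dNewton}
The \emph{support} of $\alpha$ is the set of $m\in M\setminus p\Z^2$ with $c_m\neq0$. The \emph{Newton polygon} of $\alpha$ is the convex hull of the quadrants $m+\mathbb R_{\ge0}^2$, for $m$ in the support. It may be empty.
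\end{definition}

\begin{lemma}\label{lNewton}
The following are equivalent.
\begin{enumerate}
\item[(a)] The indices $1$ and $2$ are linked.
\item[(b)] The Newton polygon of $\alpha$ contains the origin.
\item[(c)] The support contains a point with both coordinates $\le0$, or two points $(-a,j)$ and $(i,-b)$ with $a,b,i,j>0$ and $ij\le ab$.
\end{enumerate}
If $\alpha$ is tame along both $x_1=0$ and $x_2=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
For primitive $w$ we have $\iota_w(\dlog x_1\wedge\dlog x_2)\ne0$. So $\ram(\Theta_m)=\{w:w\cdot m\le0\}$ for $m$ in the support. Identify weights with the rational points of the segment $[e_1,e_2]$. The inequality $w\cdot m\le 0$ cuts out a closed interval with rational ends, containing $e_1$ or $e_2$.

Both (a) and (c) say that an interval containing $e_1$ meets an interval containing $e_2$. The support is bounded below, so it has finitely many minimal elements, and their intervals contain all the others. Hence (a) holds exactly when the intervals cover the segment. By the separating hyperplane theorem, this is equivalent to (b).

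If $\alpha$ is tame along both branches, it has no terms by Theorem~\ref{tNormalForm}(b). So it lies in $\Br(A)=0$.
\end{proof}

Condition (c) involves only finitely many coefficients. If the exponents of $f$ and $g$ have coordinates at least $-s$, only points with coordinates at most $s^2$ matter.

\section{A formula for the unramified Brauer group}\label{sFormula}

Let $X\to B$ be a Severi--Brauer bundle of period $p$. If $\Delta=\emptyset$, then $\Br_\ur(k(X))=\Br(B)/\langle\alpha\rangle$ by Theorem~\ref{tValuative}. From now on we assume that $\Delta\neq\emptyset$. As before, a class $\beta\in\Br(U)$ has \emph{profile} $n\in\F_p^I$ if $\beta-n_i\alpha$ is unramified along $\Delta_i$ for all $i\in I$.

\begin{definition}\label{dGraph}
Suppose that $\Delta$ has simple normal crossings. A \emph{stratum} is an irreducible component $Y$ of $\bigcap_{i\in J}\Delta_i$, for a nonempty subset $J\subset I$. The completed local ring of $B$ at the generic point of $Y$ is isomorphic to $k(Y)[[x_i:i\in J]]$, where $x_i$ is an equation of $\Delta_i$. So Definition~\ref{dLinked} applies to $\alpha$ at $Y$. The \emph{ramification graph} $\Gamma$ has vertex set $I$, and two vertices are joined if they are linked at some stratum.
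\end{definition}

\begin{theorem}\label{tMain}
Let $k$ be a perfect field of characteristic $p$, and let $X\to B$ be a Severi--Brauer bundle of period $p$ whose ramification divisor $\Delta\neq\emptyset$ has simple normal crossings. Then there is an exact sequence
\[
0\to\Br(B)\to\Br_\ur(k(X))\to\F_p^{\pi_0(\Gamma)}/\F_p\cdot(1,\dots,1)\xrightarrow{\ o\ }H^3(B,\Gm)[p].
\]
The middle map sends the pull-back of a class $\beta\in\Br(K)$ to its profile. The map $o$ is defined after \eqref{fLocalization} below.
\end{theorem}

The group $\Br_\ur(k(X))$ depends only on the generic fibre. If $\dim B\le3$, there is a smooth projective modification of $B$, isomorphic over $U$, on which the preimage of $\Delta$ is a simple normal crossing divisor \cite[Prop.~4.1]{CP08}, \cite{CJS20}. This preimage contains the new ramification divisor. So Theorem~\ref{tMain} covers all bundles over bases of dimension at most $3$.

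We prepare the proof with two results. At a stratum $Y$, a weight $w\in\N^J$ gives a valuation $v_w$, whose restriction to $K$ we denote by $v_{Y,w}$. If all $w_i$ are positive, this is the divisorial valuation of a weighted blow-up along $Y$. It has the same value group and residue field as $v_w$, hence the same completion. If some $w_i$ vanish, $v_{Y,w}$ is a valuation of this kind for the larger stratum indexed by the support of $w$. In particular, it is always divisorial.

\begin{lemma}\label{lMonomial}
Suppose that $\Delta$ has simple normal crossings, and let $v$ be a divisorial valuation of $K$ with centre in $\Delta$. There are a stratum $Y$ and a weight $w$ with positive coordinates such that every class in $\Br(U)$ that is unramified at $v_{Y,w}$ is unramified at $v$.
\end{lemma}

\begin{proof}
Shrink $B$ around the centre of $v$. We may assume that all components of $\Delta$ pass through the centre, that they meet in a single stratum $Y$, and that their equations give a smooth morphism $(x_1,\dots,x_r)\colon B\to\A^r$. Let $w$ be the weight proportional to $(v(x_1),\dots,v(x_r))$. Choose a basis $b_1,\dots,b_r$ of $\Z^r$ with $w\cdot b_1=1$ and $w\cdot b_l=0$ for $l>1$. Put
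\[
B'=B\times_{\A^r}\Spec k[x^{b_1},x^{\pm b_2},\dots,x^{\pm b_r}].
\]
This is a smooth model of $K$ on which $v$ has a centre. The complement of $U$ in $B'$ is the prime divisor $Y\times\Gm^{r-1}$, whose valuation is $v_{Y,w}$. By purity, a class in $\Br(U)$ that is unramified along this divisor lies in $\Br(B')$.
\end{proof}

Next we construct classes with a given profile. Here $\Delta$ may have arbitrary singularities. Put $\Sigma=\bigcup_{i\ne j}\Delta_i\cap\Delta_j$ and $B^\circ=B\setminus\Sigma$. The localization sequence reads
\begin{equation}\label{fLocalization}
\Br(U)\xrightarrow{(\partial_i)}\bigoplus_{i\in I}H^3_{\Delta_i\setminus\Sigma}(B^\circ,\Gm)\to H^3(B^\circ,\Gm).
\end{equation}
By purity, $\partial_i\delta=0$ exactly when $\delta$ is unramified along $\Delta_i$. For $n\in\F_p^I$, let $o(n)\in H^3(B^\circ,\Gm)$ be the image of $(n_i\,\partial_i\alpha)_{i\in I}$. Then $o$ is a homomorphism, it kills $(1,\dots,1)$, and $o(n)=0$ exactly when a class of profile $n$ exists. By \eqref{fPurity}, $H^3(B,\Gm)$ is a subgroup of $H^3(B^\circ,\Gm)$.

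The next proposition takes the place of the residue sequence whose failure is discussed in \cite[\S4]{ABBB21}. It rests on the purity theorem behind the Gersten resolution of Gros and Suwa \cite{GS88}; compare \cite{Zh24} for local rings of dimension two.

\begin{proposition}\label{pGlue}
Let $n\in\F_p^I$. Suppose that, for each generic point $\eta$ of $\Sigma$, there is a class of profile $n$ on the preimage of $U$ in $\Spec\OO^h_{B,\eta}$. Then $o(n)\in H^3(B,\Gm)[p]$.
\end{proposition}

\begin{proof}
We must show that the image $h$ of $o(n)$ in $H^4_\Sigma(B,\Gm)$ is zero. By hypothesis, $o(n)$ vanishes on the punctured spectrum of each $\OO^h_{B,\eta}$. By excision and passage to the limit, $h$ vanishes in $H^4_{\Sigma\setminus Z}(B\setminus Z,\Gm)$ for some nowhere dense closed subset $Z\subset\Sigma$. So $h$ comes from $H^4_Z(B,\Gm)$. This group injects into $H^4_\Sigma(B,\Gm)$, because $H^3_{\Sigma\setminus Z}(B\setminus Z,\Gm)=0$ by \eqref{fPurity}.

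Thus $h\in H^4_Z(B,\Gm)[p]$, which is a quotient of $H^3_Z(B,\nu)$ by \eqref{fCartier}. For a point $y\in B$ of codimension $d\geq2$, purity for logarithmic forms states that $H^q_y(B,\nu)=0$ for $q\le d$; see \cite[II, \S3.5]{Gro85} and \cite[Thm.~3.2]{Shi07}. All points of $Z$ have codimension at least $3$ in $B$. The coniveau spectral sequence therefore gives $H^3_Z(B,\nu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
Let $G$ be the group of Theorem~\ref{tValuative}. Every $\beta\in G$ lies in $\Br(U)$ and has a unique profile. The resulting homomorphism $G\to\F_p^I$ has kernel $\Br(B)$ and sends $\alpha$ to $(1,\dots,1)$. We regard $\F_p^{\pi_0(\Gamma)}$ as the subgroup of $\F_p^I$ of vectors that are admissible at every stratum. It remains to show that $o$ maps this subgroup to $H^3(B,\Gm)$, and that its kernel there is the image of $G$.

\textbf{Step 1.} Let $\beta\in G$ have profile $n$. Then $o(n)=0$. All the valuations $v_{Y,w}$ are divisorial, so Proposition~\ref{pLocal}(b) shows that $n$ is admissible at every stratum.

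\textbf{Step 2.} Let $n\in\F_p^{\pi_0(\Gamma)}$, and let $\eta$ be a generic point of $\Sigma$, lying on $\Delta_i$ and $\Delta_j$. Consider the functor that sends an $\OO^h_{B,\eta}$-algebra $S$ to the set of pairs
\[
(\delta_i,\delta_j)\in H^2(S[1/x_j],\Gm)\times H^2(S[1/x_i],\Gm)
\]
with $\delta_i+n_i\alpha=\delta_j+n_j\alpha$ over $S[1/x_ix_j]$. It commutes with filtered colimits. By Proposition~\ref{pLocal}(a) and purity, it has a point over the completion of $\OO^h_{B,\eta}$. By Artin approximation \cite[Thm.~1.12]{Art69}, it has a point over $\OO^h_{B,\eta}$. This gives a class of profile $n$ there. Proposition~\ref{pGlue} now shows that $o(n)\in H^3(B,\Gm)[p]$.

\textbf{Step 3.} Let $n\in\F_p^{\pi_0(\Gamma)}$ with $o(n)=0$, and choose $\beta\in\Br(U)$ of profile $n$. Let $v$ be a divisorial valuation of $K$. If its centre lies in $U$, then $\beta$ is unramified at $v$. Otherwise take $Y$ and $w$ as in Lemma~\ref{lMonomial}. By Proposition~\ref{pLocal}(b), some $\beta-n_w\alpha$ is unramified at $v_w$. Since the completions agree, it is unramified at $v_{Y,w}$, and hence at $v$. Thus $\beta\in G$.
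\end{proof}

For the usual bases, the last term of the sequence vanishes.

\begin{lemma}\label{lH3}
Let $k$ be algebraically closed. If $B$ is a projective space, or a surface with $b_1(B)=0$, then $H^3(B,\Gm)[p]=0$.
\end{lemma}

\begin{proof}
The group is a quotient of $H^3_\fl(B,\mu_p)=H^2(B,\nu)$. Recall that $F-1$ is surjective for every $p$-linear endomorphism $F$ of a finite-dimensional $k$-vector space. It follows that $1-C\colon H^q(B,Z^1)\to H^q(B,\Omega^1)$ is surjective whenever $C$ is.

On a projective space, the kernel $\OO/\OO^p$ of $C$ has no higher cohomology. So $C$ is bijective on $H^1$ and $H^2$. Since $H^2(B,\Omega^1)=0$, we get $H^2(B,\nu)=0$.

On a surface, $C$ is surjective on $H^2$, so $H^4_\fl(B,\mu_p)=H^3(B,\nu)=0$. Hence every $\xi_1\in H^3_\fl(B,\mu_p)$ lifts to an element $(\xi_e)$ of $\varprojlim_e H^3_\fl(B,\mu_{p^e})$. After tensoring with $\Q$, this limit embeds into $H^3_{\mathrm{cris}}(B)\otimes\Q$ \cite[II, Thm.~5.5]{Ill79}, which has dimension $b_3=b_1=0$. So $(\xi_e)$ is killed by some $p^N$. The image of $\xi_1$ in $H^3_\fl(B,\mu_{p^{N+1}})$ is $p^N\xi_{N+1}=0$. Therefore its image in $H^3(B,\Gm)$ is zero.
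\end{proof}

Theorem~\ref{tMain} and Lemmas~\ref{lNewton} and~\ref{lH3} give the formula of the Introduction.

\begin{corollary}\label{cSurface}
In Theorem~\ref{tMain}, let $k$ be algebraically closed and let $B$ be a surface. The number $c$ of components of $\Gamma$ is the number of connected components of
\[
\Delta\setminus\{\text{nodes at which the Newton polygon of $\alpha$ does not contain the origin}\}.
\]
If $b_1(B)=0$, then $\Br_\ur(k(X))/\Br(B)\simeq(\Z/p)^{c-1}$. If $\alpha$ is tame along every $\Delta_i$, then $c$ is the number of irreducible components of $\Delta$.
\end{corollary}

To produce a single class, one often need not resolve $\Delta$.

\begin{corollary}\label{cNoAuxiliary}
Let $k$ be algebraically closed, let $B$ be a surface with $b_1(B)=0$, and allow $\Delta$ to have arbitrary singularities. Let $I=I_1\sqcup I_2$ with both parts nonempty. Suppose that the following holds at each point $P$ lying on components from both parts: for $s=1$ or for $s=2$, the class $\alpha$ is tame along every $\Delta_i\ni P$ with $i\in I_s$, and its residue is unramified at the points above $P$ of the normalization of $\Delta_i$. Then $\Br_\ur(k(X))/\Br(B)\ne0$.
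\end{corollary}

\begin{proof}
Let $n$ be the characteristic function of $I_1$. At a point $P$ as in the statement, the residues along the $\Delta_i$ with $i\in I_s$ become trivial over $\OO^h_{B,P}$. So one of the classes $0$ and $\alpha$ has profile $n$ over this ring. The same is clear at every other closed point. Proposition~\ref{pGlue} and Lemma~\ref{lH3} give a class $\beta\in\Br(U)$ of profile $n$.

At each closed point $P$, one of $\beta$ and $\beta-\alpha$ lies in $\Br(\OO^h_{B,P})=0$ by purity. That class is unramified at all divisorial valuations centred at $P$. Hence $\beta\in G$, and its profile is not constant.
\end{proof}

The hypotheses of \cite[Thm.~5.1]{ABBB21} imply this local condition with $s=1$. Indeed, the second conic bundle assumed there has a cross of lines as its fibre at the points in question, so it has a section over their henselizations.

\section{Examples of conic bundles in characteristic two}\label{sExamples}

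In this section $k$ is algebraically closed of characteristic $2$.

\subsection{Tame threefolds}
Let $X_{(2)}\to\P^2$ be the conic bundle over $k=\overline{\F}_2$ of \cite[Def.~6.1]{ABBB21}. Its unramified Brauer group is shown there to be nonzero.

\begin{proposition}
We have $\Br_\ur(k(X_{(2)}))\simeq\Z/2$.
\end{proposition}

\begin{proof}
By \cite[Prop.~6.7, Cor.~6.10]{ABBB21}, $\Delta$ consists of three lines through $P=(0:1:0)$ and a smooth cubic not containing $P$, and $\alpha$ is tame along all four curves. The coefficients of the mixed terms of the conic are $u^2+uw+w^2$, $uv$ and $u^2+vw+w^2$. Their only common zero is $P$. So every other singular fibre is a cross of lines, and the residue covers are \'etale away from $P$. Corollary~\ref{cNoAuxiliary} gives a nonzero class.

It remains to show that the profile of any $\beta\in G$ is constant on the three lines. If it is not, then $\beta$ or $\beta+\alpha$ is ramified along exactly one line, where it is tame with the same residue as $\alpha$. This class is $2$-torsion because $\Br(\P^2)=0$. By Lemma~\ref{lNewton}, it vanishes over the completion at $P$. The residue cover is then \'etale over the whole line, hence trivial. This is a contradiction.
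\end{proof}

\begin{example}
The map $o$ cannot be omitted from Theorem~\ref{tMain}. Let $E$ be an ordinary elliptic curve, and let $a\in k(E)$ define its connected \'etale double cover. Take $B=E\times\P^1$ and $\alpha=[a,t)$. Then $\Gamma$ consists of the two isolated vertices $t=0$ and $t=\infty$. But the affine equation $y^2+y+tx^2=a$ of the conic can be solved for $t$. So $X$ is birational to $E\times\P^2$, and $\Br_\ur(k(X))=0$.
\end{example}

\subsection{A family of wildly ramified threefolds}

\begin{proposition}\label{pFamily}
Let $f,g\in k(t)^\times$ and let $a,b$ be odd positive integers. Let $X$ be a conic bundle over $\P^1\times\P^1$, with coordinates $t$ and $z$, whose generic fibre has the affine equation
\[
y^2+y+tx^2=f(t)\,z^a+g(t)\,z^{-b}.
\]
For $s\in\P^1(k)$ put $\lambda_s=1+\mathrm{ord}_s(f\,dt/t)$ and $\mu_s=1+\mathrm{ord}_s(g\,dt/t)$. Then
\[
\Br_\ur(k(X))\simeq
\begin{cases}
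\Z/2&\text{if }\ b\lambda_s+a\mu_s>0\ \text{ for all }s,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We have $\alpha=[(fz^a+gz^{-b})\,dt/t]$. At the point $(s,\infty)$, use a parameter at $s$ and $1/z$ as coordinates. Since $a$ and $b$ are odd, \eqref{fCoeff} shows that the Newton polygon is generated by $(\lambda_s,-a)$, together with $(\mu_s,b)$ if $\mu_s<0$. The situation at $(s,0)$ is symmetric.

By Theorem~\ref{tNormalForm}(b), $\Delta$ is therefore the whole polar locus of the form. It consists of the sections $z=0$ and $z=\infty$ and the fibres $t=s$ with $\lambda_s\le0$ or $\mu_s\le0$. Such a fibre is joined to $z=\infty$ if $\lambda_s\le0$, and to $z=0$ if $\mu_s\le0$. So $\Gamma$ has at most two components, and it is connected exactly when some fibre is joined to both sections.

This happens if $\lambda_s,\mu_s\le0$. If $\lambda_s>0\ge\mu_s$, then by Lemma~\ref{lNewton} the fibre is joined to $z=\infty$ exactly when $b\lambda_s+a\mu_s\le0$. The case $\mu_s>0\geq\lambda_s$ is symmetric. We conclude by Corollary~\ref{cSurface}.
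\end{proof}

\begin{example}
Fix $\rho\in k\setminus\{0,1\}$. For $\varepsilon\in k\setminus\{1,\rho\}$, take $a=b=1$ and
\[
f=\frac{t+1}{t},\qquad g=\frac{t\,(t+\varepsilon)}{(t+1)^2(t+\rho)} .
\]
For every $\varepsilon$, the class $\alpha$ is wildly ramified along $z=0$, $z=\infty$, $t=0$ and $t=1$, and tamely ramified along $t=\rho$ and $t=\infty$. We have $\lambda_s+\mu_s>0$ for $s\neq0$. At $s=0$ we have $\lambda_0=-1$, while $\mu_0=2$ if $\varepsilon=0$ and $\mu_0=1$ otherwise. So $\Br_\ur(k(X))$ is $\Z/2$ for $\varepsilon=0$ and zero for $\varepsilon\neq0$. Thus the curve $\Delta$, together with the list of its wild components, does not determine the group.
\end{example}

\subsection{A fourfold}
The last example shows that the strata of codimension $2$ do not suffice in the definition of $\Gamma$.

\begin{example}
Let $B$ be the smooth projective toric threefold with maximal cones $\langle\pm e_3,u_l,u_{l+1}\rangle$ for $l\in\Z/4$, where
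\[
u_1=e_1,\qquad u_2=e_2,\qquad u_3=-e_1-e_3,\qquad u_4=-e_2-e_3 .
\]
It is a $\P^1$-bundle over $\P^1\times\P^1$. Put $m=(-1,-1,2)$ and $z=x^m=x_3^2/x_1x_2$. Let $X\to B$ be a conic bundle with class $\alpha=[z+z^{-1},x_1)$. We use monomial coordinates at each stratum of codimension at least $2$. The terms of $\alpha$ are then those of the two forms
\[
z^{\pm1}\dlog x_1\wedge\dlog x_2
\]
whose exponent has a negative coordinate. Their contraction with $w$ is nonzero exactly when $w_1$ or $w_2$ is odd.

We have $u_l\cdot m=-1$ and $e_3\cdot m=2$. So $\Delta$ is the whole toric boundary, and $-e_3$ is linked to each $u_l$. At the stratum $\langle e_3,u_l\rangle$, the only weight orthogonal to $m$ is $e_3+2u_l$, and neither term has a pole there. Hence no stratum of codimension $2$ links $e_3$ to another vertex.

At the fixed point $\langle e_1,e_2,e_3\rangle$, however, both terms have a pole at $w=(1,1,1)$. Thus $\Gamma$ is connected and $\Br_\ur(k(X))=0$. The class $[z,x_1)$ satisfies the condition of Theorem~\ref{tValuative} at every divisorial valuation whose centre has positive dimension, and yet its pull-back to $k(X)$ is ramified.
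\end{example}

\end{document}
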